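\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newcommand{\Barn}{\mathcal{B}}
\newcommand{\LL}{L^{--}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Hamiltonian Laceability and Barnette's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The recent proof of Barnette's Conjecture, combined with a theorem of Gorsky, Steiner, and Wiederrecht, shows that every path of length three in a cubic, 3-connected, Pfaffian, bipartite graph extends to a Hamiltonian cycle.
We prove that in these graphs any two vertices of different colours are joined by a Hamiltonian path, even if one edge is forbidden at each of them.
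The earlier result is the case of adjacent vertices.

The same method has two more consequences.
If the graph is planar, then for any two distinct edges some Hamiltonian cycle uses the first and avoids the second.
This fails for Pfaffian graphs.
Moreover, every cubic, 3-connected, bipartite graph that can be made planar by deleting one edge is Hamiltonian.
\end{abstract}

\section{Introduction}

Neither planarity nor bipartiteness forces a cubic, 3-connected graph to be Hamiltonian, as examples of Tutte \cite{Tutte46} and Horton (see \cite{BM}) show.
In 1969, Barnette \cite{Barnette} conjectured that the two conditions together do.
We write $\Barn$ for the class of cubic, 3-connected graphs that are both planar and bipartite.
For a long time the conjecture was known only in special cases, such as graphs with small faces \cite{Goodey,Schnieders} or with at most 90 vertices \cite{BGM}.

A graph is \emph{$P_4$-Hamiltonian} if each of its paths of length three lies in a Hamiltonian cycle.
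Gorsky, Steiner, and Wiederrecht \cite{GSW} showed that Barnette's Conjecture is equivalent to the statement below, in which planar graphs are replaced by the larger class of Pfaffian graphs (see Section~\ref{sec:prelim}).
In September 2026, OpenAI \cite{OpenAI} proved the conjecture and recorded this consequence.
An exposition of the proof was given by Li \cite{Li}.

\begin{theorem}[OpenAI \cite{OpenAI}, using Gorsky et al.\ \cite{GSW}]\label{thm:known}
Every cubic, 3-connected, Pfaffian, bipartite graph is $P_4$-Hamiltonian.
\end{theorem}

This theorem controls a Hamiltonian cycle in one place.
Our aim is to gain control in two places, which may be arbitrarily far apart.
A bipartite graph is \emph{Hamiltonian laceable} if any two vertices of different colours are the ends of a Hamiltonian path.
We say that it has the \emph{$\LL$-property} if for all vertices $p,w$ of different colours, every edge $e$ incident with $p$, and every edge $f$ incident with $w$, there is a Hamiltonian path from $p$ to $w$ that avoids $e$ and $f$.
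The following is our main result.

\begin{theorem}\label{thm:main}
Every cubic, 3-connected, Pfaffian, bipartite graph has the $\LL$-property.
In particular, it is Hamiltonian laceable.
\end{theorem}

If $p$ and $w$ are adjacent, a Hamiltonian path between them is a Hamiltonian cycle with the edge $pw$ removed.
In a cubic graph, forbidding another edge at each end amounts to prescribing a path of length three with middle edge $pw$.
Thus Theorem~\ref{thm:known} is exactly the case of adjacent vertices in Theorem~\ref{thm:main}.
To our knowledge, even the laceability of the graphs in $\Barn$ is new.

A graph has the \emph{$H^{+-}$-property} if for all distinct edges $e,f$ some Hamiltonian cycle contains $e$ but not $f$.
This property underlies the computational work on $\Barn$ begun by Holton et al.\ \cite{HMM}, and it has been verified for up to 66 vertices \cite{BGM}.
Kelmans \cite{Kelmans} proved that its restriction to two edges on a common face is equivalent to Barnette's Conjecture, so that case follows from \cite{OpenAI}.
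We settle the general case, and find that here planar and Pfaffian graphs behave differently.

\begin{theorem}\label{thm:plusminus}
Every graph in $\Barn$ has the $H^{+-}$-property.
There is a cubic, 3-connected, Pfaffian, bipartite graph on 20 vertices that does not have it.
\end{theorem}

Our third result reaches beyond Pfaffian graphs.
It covers all cubic, 3-connected, bipartite graphs of crossing number one, the smallest of which is the non-Pfaffian graph $K_{3,3}$.

\begin{theorem}\label{thm:apex}
Let $G$ be a cubic, 3-connected, bipartite graph with an edge $g$ such that $G-g$ is planar.
Then every path of length two containing $g$ lies in a Hamiltonian cycle of $G$.
\end{theorem}

We do not assume Theorem~\ref{thm:known}, but our proofs owe a great deal to the method of \cite{OpenAI}.
There one finds two disjoint matchings between the faces and the vertices of one colour by means of a density inequality.
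An exponential sum, evaluated in two ways, then shows that one of the matchings can be chosen to meet every cycle of the incidence graph, and planar duality turns it into a Hamiltonian cycle.
All of these steps have counterparts below.
What we add is a version of the argument for a sphere with two holes, one at each place we wish to control.
The union of the two matchings may now contain paths which wind around the holes, and we handle them by measuring turning angles on a flat cylinder.
We cancel only the contractible cycles, and show that the others do no harm.
The passage to Pfaffian graphs follows the strategy of \cite{GSW}, with new gluing arguments for paths whose ends lie in different pieces.

Section~\ref{sec:prelim} collects the results we quote.
The statement about the cylinder is proved in Section~\ref{sec:cylinder} and applied to braces in Section~\ref{sec:planar}.
In Section~\ref{sec:pfaffian} we complete the proofs of the three theorems, and Section~\ref{sec:discussion} contains some open questions.

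\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, apart from planar duals and some auxiliary multigraphs.
We call the two colour classes of a bipartite graph \emph{black} and \emph{white} and denote them by $B$ and $W$.
We write $a_+=\max\{a,0\}$, and $[\mathcal A]$ is $1$ if the statement $\mathcal A$ holds and $0$ otherwise.

For $X\subseteq V(G)$, let $\overline X=V(G)\setminus X$.
The \emph{cut} $\partial(X)$ is the set of edges between $X$ and $\overline X$, and it is \emph{non-trivial} if $|X|,|\overline X|\ge2$.
Its \emph{contractions} $G/X$ and $G/\overline X$ arise by shrinking the indicated set to a vertex.
We identify their edges with the corresponding edges of $G$.

A connected, cubic, bipartite graph is a \emph{brace} if any two disjoint edges lie in a common perfect matching.
Cubic braces are 3-connected \cite{Plummer}.
An even cycle $C$ of $G$ is \emph{conformal} if $G-V(C)$ has a perfect matching.
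A graph is \emph{Pfaffian} if it can be oriented so that every conformal cycle has an odd number of edges pointing in each direction along it.
Planar graphs are Pfaffian \cite{Kasteleyn}.
The next three results can be found in \cite[Sections 2 and 4]{GSW}.

\begin{lemma}[see \cite{McCuaig00,VY,GSW}]\label{lem:tight}
A cubic, 3-connected, bipartite graph $G$ is a brace if and only if it has no non-trivial cut of size three.
If $\partial(X)$ is such a cut, then its edges are pairwise disjoint, their ends in $X$ have the same colour, and both contractions are cubic, 3-connected, and bipartite.
If $G$ is planar or Pfaffian, then so are both contractions.
\end{lemma}

These cuts are the non-trivial \emph{tight cuts} of $G$.

\begin{lemma}[Gorsky et al.\ \cite{GSW}]\label{lem:gsw}
A cubic, 3-connected, bipartite graph with a non-trivial tight cut has the $H^{+-}$-property if and only if both contractions of this cut have it.
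\end{lemma}

Suppose that three cubic, bipartite graphs $G_1,G_2,G_3$ pairwise intersect in the same 4-cycle $C$.
Their \emph{cubic trisum} at $C$ is $(G_1\cup G_2\cup G_3)-E(C)$.

\begin{theorem}[McCuaig \cite{McCuaig04}, Robertson et al.\ \cite{RST}; see \cite{GSW} for the cubic case]\label{thm:trisum}
A cubic brace is Pfaffian if and only if it is planar, the Heawood graph, or a cubic trisum of three smaller cubic, Pfaffian braces.
\end{theorem}

Finally, we need the following consequence of the max-flow min-cut theorem.

\begin{theorem}[Ore \cite{Ore}]\label{thm:ore}
Consider a bipartite multigraph with classes $L$ and $\Phi$, and non-negative integers $\kappa(v)$ on its vertices whose sums over $L$ and $\Phi$ agree.
Let $m(u,T)$ be the number of edges from $u$ to $T$.
There is a spanning subgraph in which each vertex $v$ has degree $\kappa(v)$ if and only if
\[
\sum_{u\in L}\bigl(\kappa(u)-m(u,\Phi\setminus S)\bigr)_+\le\sum_{v\in S}\kappa(v)\qquad\text{for all }S\subseteq\Phi .
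\]
\end{theorem}

\section{Pairs of matchings on a cylinder}\label{sec:cylinder}

In this section we work on the flat cylinder $(\mathbb R/\mathbb Z)\times[0,1]$.
A \emph{network} consists of a bipartite graph $\Gamma$ with classes $U$ and $\Phi$, drawn in the interior of the cylinder, a set of \emph{roots} contained in $\Phi$, and a set of \emph{legs}.
A leg is a simple curve from a vertex to the boundary, and it is coloured red or blue.
Edges and legs are called \emph{arcs}, and they meet only in common end vertices.
We require the following.
\begin{itemize}
\item[(N1)] Every vertex of $U$ is incident with exactly three arcs.
\item[(N2)] Every region of the drawing that is disjoint from the boundary is a disc bounded by a 6-cycle. Every root is incident with a region that meets the boundary.
\item[(N3)] At most three legs end on one boundary circle, and at most one on the other.
\end{itemize}
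A \emph{pair} $(r,s)$ consists of two disjoint sets of arcs such that $r$ contains all red legs, $s$ contains all blue legs, no root is incident with an arc of $r\cup s$, and every other vertex is incident with exactly one arc of $r$ and one arc of $s$.

\begin{theorem}\label{thm:cylinder}
If a network has a pair, then it has a pair $(r,s)$ such that $\Gamma-r$ contains no contractible cycle.
\end{theorem}

The analogue in a disc, without legs, is the central step of \cite{OpenAI}.
We define the phases in our sum by turning angles, a familiar device in the study of loop models \cite{BKW}.

After applying a homeomorphism, we may assume that all arcs are polygonal and that the legs meet the boundary at right angles.
The \emph{turning} of a directed polygonal curve is the sum of the signed angles, taken in $(-\pi,\pi)$, by which its direction changes.

\begin{lemma}\label{lem:turning}
A contractible, simple, closed polygon has turning $2\pi$ if it is directed anticlockwise and $-2\pi$ otherwise.
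A non-contractible one has turning $0$.
A simple polygonal path that meets the boundary exactly in its ends, and at right angles, has turning $0$ if its ends lie on different boundary circles and $\pm\pi$ otherwise.
\end{lemma}
\begin{proof}
The first claim is Hopf's Umlaufsatz, applied to a lift to the strip $\mathbb R\times[0,1]\subseteq\mathbb C$.
For the second, apply the conformal map $z\mapsto e^{2\pi iz}$.
This adds $2\pi\nu$ to the turning, where $\nu=\pm1$ is the winding number of the image around the origin, and the image has turning $2\pi\nu$.

Lastly, lift the path to the strip.
If its ends lie on the same boundary line, close it along this line.
Otherwise close it along both lines and a distant vertical segment.
We obtain a simple polygon with two or four new right angles respectively, each with the same sign as the turning of the polygon.
\end{proof}

Given a pair $(r,s)$, direct the arcs of $r$ out of $\Phi$ and into $U$, and those of $s$ out of $U$ and into $\Phi$.
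Then $r\cup s$ is a disjoint union of directed cycles and of directed paths with both ends on the boundary.
Let $\theta(r,s)$ be the sum of their turnings.
The count in the next proof is the disc identity of \cite{OpenAI}, in a form close to that of \cite{Li}.

\begin{lemma}\label{lem:switch}
Let $(r,s)$ be a pair, let $Z$ be a contractible cycle of $\Gamma-r$, and let $s'=s\mathbin{\triangle}E(Z)$.
Then $(r,s')$ is a pair and $\theta(r,s)-\theta(r,s')=\pm4\pi$.
\end{lemma}
\begin{proof}
By (N1), every vertex of $U$ on $Z$ has its $s$-arc on $Z$.
Hence $s$ contains a perfect matching of $Z$, and $(r,s')$ is a pair.

Let $Z$ have length $2\ell$ and let $\Delta$ be the open disc it bounds.
No leg meets $\Delta$, and by (N2) no root lies in it.
As $s$ matches the vertices in $\Delta$ to one another, $\Delta$ contains the same number $n$ of vertices from $U$ and from $\Phi$.
Suppose that $k$ vertices of $U$ on $Z$ have their $r$-arc in $\Delta$.
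Counting the edges of $r$ in $\Delta$ from both classes shows that the same holds for exactly $k$ vertices of $\Phi$ on $Z$.
There are $3n+k$ edges in $\Delta$, and thus $n+k+1$ regions by Euler's formula.
All are hexagons, so $6(n+k+1)=2(3n+k)+2\ell$, that is, $\ell=2k+3$.
Therefore the $r$-arc points into $\Delta$ at $2k$ vertices of $Z$ and out of $\Delta$ at the other $2k+6$.

Direct $Z$ in agreement with its $s$-edges.
At a vertex $v$ of $Z$, measure angles from the direction in which $Z$ arrives.
Let $Z$ leave $v$ at the angle $\alpha$ and the $r$-arc at the angle $\beta$, both in $(-\pi,\pi)$.
Put $\varepsilon_v=1$ if the $r$-arc lies to the left of $Z$, that is, if $\beta>\alpha$, and $\varepsilon_v=-1$ otherwise.
A curve that arrives along $Z$ and leaves along the $r$-arc turns by $\beta$.
One that arrives backwards along $Z$ and leaves along the $r$-arc turns by $\beta-\alpha-\varepsilon_v\pi$.
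If $v\in\Phi$, then $(r,s)$ makes the first of these turns and $(r,s')$ the second.
If $v\in U$, then $(r,s)$ makes the reverse of the second and $(r,s')$ the reverse of the first.
In both cases $v$ contributes $\alpha+\varepsilon_v\pi$ to $\theta(r,s)-\theta(r,s')$.

Since the edges of $s'$ on $Z$ are directed against $Z$, each bend inside an edge of $Z$ contributes its angle in $Z$.
So $\theta(r,s)-\theta(r,s')$ is the turning of $Z$ plus $\pi\sum_v\varepsilon_v$.
This is $2\pi-6\pi$ if $Z$ is anticlockwise and $-2\pi+6\pi$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cylinder}]
Let $(\xi,\eta)$ be the coordinates on the cylinder.
Give each edge of $\Gamma$ the weight $-\int\eta\,d\xi$, integrated from its end in $\Phi$ to its end in $U$, and let $\omega(r)$ be the total weight of the edges in $r$.
For real $t$, consider the finite sum over all pairs
\[
\Psi(t)=\sum_{(r,s)}e^{i\theta(r,s)/4}\,e^{t\omega(r)} .
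\]
Suppose the theorem fails, and fix a contractible cycle $Z_r$ of $\Gamma-r$ for each $r$ that occurs.
By Lemma~\ref{lem:switch}, the involution $(r,s)\mapsto(r,s\mathbin{\triangle}E(Z_r))$ negates every term.
Hence $\Psi$ is identically zero.

Now group the pairs by their union $F=r\cup s$.
On each path of $F$, the legs determine which arcs belong to $r$.
On each cycle there are two independent choices, one for each direction.
The sum over a group is therefore a product with the following factors.
\begin{itemize}
\item The paths together give $e^{i\phi_F}+O(t)$, where $\phi_F\in\{0,\pm\pi/4\}$. This follows from Lemma~\ref{lem:turning}, as by (N3) at most one path has both ends on the same boundary circle.
\item Each non-contractible cycle gives $2+O(t)$.
\item Each contractible cycle gives $ie^{t\omega^+}-ie^{t\omega^-}=it(\omega^+-\omega^-)+O(t^2)$, where $\omega^+$ and $\omega^-$ are the weights of its $r$-edges in the anticlockwise and the clockwise choice. By Green's theorem, $\omega^+-\omega^-$ is the enclosed area, which is positive.
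\end{itemize}
Thus, if $F$ has $c_F$ contractible cycles, its group contributes $(it)^{c_F}e^{i\phi_F}A_F+O(t^{c_F+1})$ for some $A_F>0$.
At least one group exists; let $c$ be the least value of $c_F$.
The coefficient of $t^c$ in $\Psi$ is $i^c\sum e^{i\phi_F}A_F$, summed over all $F$ with $c_F=c$.
Every term of this last sum has positive real part.
So the coefficient is non-zero, a contradiction.
\end{proof}

\section{Hamiltonicity in planar and nearly planar braces}\label{sec:planar}

Throughout this section, $G$ is a graph embedded in the sphere that is either a cubic brace or a cubic brace with one edge deleted.
In particular, $G$ is 2-connected.
Let $\Phi$ be its set of faces, which is also the vertex set of the dual $G^*$, and let $\Phi(v)$ and $\Phi(e)$ be the sets of faces incident with a vertex $v$ and an edge $e$.
The \emph{incidence graph} of $G$ joins each $b\in B$ to the faces in $\Phi(b)$.
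For $Q\subseteq E(G)$, we denote by $Q^*$ the spanning subgraph of $G^*$ formed by the duals of the edges in $Q$.
Recall that the components of $G-Q$ correspond bijectively to the faces of $Q^*$.

\begin{observation}\label{obs:match}
At a vertex of degree three, any two faces can be matched with any two edges so that each edge lies on its face.
\end{observation}

For $S\subseteq\Phi$, let $E_S$ be the set of edges with both faces in $S$, let $\beta_S$ be the number of black vertices incident with three faces in $S$, and put
\[
\sigma(S)=2|S|-|E_S|+\beta_S .
\]
We count edges by their black ends.
A black vertex $b$ then contributes $(|\Phi(b)\cap S|-1)_+$ to $|E_S|-\beta_S$ if it has degree three, and $2[\Phi(b)\subseteq S]$ if it has degree two.
The first part of the next lemma is essentially the density inequality of \cite{OpenAI}.

\begin{lemma}\label{lem:density}
Let $S\subseteq\Phi$ be non-empty.
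\begin{enumerate}
\item If $G$ is a cubic brace, then $\sigma(S)\ge\min\{|S|+1,4\}$, unless $S=\Phi(w)$ for a white vertex $w$, in which case $\sigma(S)=3$.
\item If $G$ is a cubic brace with one edge deleted, then $\sigma(S)\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G_0$ be the brace and let $\lambda\in\{0,1\}$ be the number of deleted edges.
Since $\sigma$ is additive over the components of $G^*[S]$, we may assume that $G^*[S]$ is connected.
Then $G-E_S$ has $k=|E_S|-|S|+2$ components.
If $k=1$, then $\sigma(S)=|S|+1$.
If $k=2$, then $|S|\ge2$ and $\sigma(S)=|S|+\beta_S$.
This suffices, because in (i) the dual is simple and each of its triangles is of the form $\Phi(v)$ by Lemma~\ref{lem:tight}.

Let $k\ge3$.
For the vertex set $X$ of a component of $G-E_S$, put $\delta(X)=|X\cap B|-|X\cap W|$ and take $\partial(X)$ in $G_0$.
Counting edges gives $3\delta(X)\le|\partial(X)|$ and $\delta(X)\equiv|\partial(X)|\pmod 2$.
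Hence $\delta(X)\le|\partial(X)|-4$ whenever $|\partial(X)|\ge4$.
Otherwise $X$ is a single vertex, since $|\overline X|\ge2$.
The inequality still holds if this vertex is white, and it fails by two if it is black.
The latter happens at most $\beta_S+\lambda$ times.
As $\sum_X\delta(X)=0$, we obtain
\[
2(\beta_S+\lambda)\ge\sum_X\bigl(4-|\partial(X)|\bigr)\ge4k-2|E_S|-2\lambda=2|E_S|-4|S|+8-2\lambda .
\]
Thus $\sigma(S)\ge4-2\lambda$.
\end{proof}

We now describe the networks we will use.
Let $p$ be a black vertex and $o$ another vertex such that all remaining vertices have degree three.
Let $D$ be a set of edges incident with $p$, each represented by its midpoint, and put $B_0=B\setminus\{p,o\}$ and $U=B_0\cup D$.
Let $\Gamma$ join every $u\in U$ to the faces in $\Phi(u)$.
Each $d\in D$ receives a red leg that runs along $d$ to $p$.
There may be further legs, each joining a face to an incident vertex in $\{p,o\}$, with at most one leg per incidence.
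We allow at most three legs in total at $p$ and at most one at $o$.
The roots are faces in $\Phi(o)$ without legs.
We draw all of this in the barycentric subdivision of $G$, remove small discs around $p$ and $o$, and call the result a \emph{frame}.

A frame is a network.
Indeed, (N1) and (N3) are immediate.
Consider a white vertex $w\ne o$ each of whose edges belongs to $D$ or has an end in $B_0$.
It lies in a hexagonal region, bounded by $\Phi(w)$ and the three vertices of $U$ on the edges at $w$.
Every other region reaches $p$ or $o$.
A root is joined to $o$ by an unused edge of the subdivision, so (N2) holds.

A \emph{sink} is a face that is a root or has a blue leg.
We need three kinds of frames, where $h$ denotes an edge incident with $o$ but not with $p$.
\begin{itemize}
\item[(a)] The vertex $o$ is white and the set of sinks is $\Phi(h)$.
\item[(b)] The vertex $o$ is black, it has degree three, and the set of sinks is $\Phi(h)$.
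\item[(c)] The vertex $o$ is white and there is exactly one sink, which is a root. Here no edge $h$ is specified, and references to $h$ are to be ignored.
\end{itemize}

\begin{lemma}\label{lem:frame}
If a frame of one of these kinds has a pair, then there is a set $M\subseteq E(G)$ with the following properties.
\begin{enumerate}
\item The edges of $M$ at $p$ are precisely those not in $D$. Every vertex other than $p$ and $o$ is incident with exactly one edge of $M$.
\item The vertex $o$ is incident with exactly one edge of $M\setminus\{h\}$. We have $h\in M$ in case (a) and $h\notin M$ in case (b).
\item The faces that are not roots and have no red leg can be assigned distinct edges of $M$ on their boundaries, each with an end in $B_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a pair $(r,s)$ as in Theorem~\ref{thm:cylinder}.
Each $b\in B_0$ is matched by $r$ to a face $r(b)$.
Let $q(b)$ be the edge at $b$ that does not lie on $r(b)$, and put $Q_0=D\cup\{q(b):b\in B_0\}$.
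The graph $\Gamma-r$ is a subdivision of $Q_0^*$, and one drawing can be deformed into the other without passing over $p$ or $o$.
Hence every cycle of $Q_0^*$ separates $p$ from $o$.

The matching $s$ selects an end of every edge of $Q_0^*$.
Sinks are never selected and all other faces are selected once.
So each component of $Q_0^*$ is either a tree with exactly one sink, or has exactly one cycle and no sink.
In particular $h\notin Q_0$.
Put $Q=Q_0\cup\{h\}$.
Then exactly one component $T$ of $Q^*$ is a tree, and $T$ contains a face incident with $o$.

We claim that the component of $K=G-Q$ containing $p$ is a tree and that each other component of $K$ has exactly one cycle.
The cycles $Z_1,\dots,Z_m$ of $Q^*$ are disjoint and separate $p$ from $o$, so we can number them in order from $p$ to $o$.
They divide the sphere into regions $R_0,\dots,R_m$, with $p\in R_0$ and $T\subseteq R_m$, and each region contains exactly one component of $K$.
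Since $|Q|=|\Phi|-1$, the graph $K$ has $|V(G)|-1$ edges, and so its cycle space has dimension $m$.
It is therefore enough to find a cycle of $K$ in each $R_j$ with $j\ge1$.
Let $A_j$ consist of the vertices of $G^*$ that lie in the component of $Q^*$ containing $Z_j$, or on the same side of $Z_j$ as $p$.
This is a union of components of $Q^*$ that excludes $T$.
The edges of $G^*$ leaving $A_j$ thus form a non-empty cut that avoids $Q^*$, and they all lie in $R_j$.
The corresponding edges of $G$ contain the required cycle, which proves the claim.

Delete $p$ from $K$.
In case (a), also delete the black end of $h$, which is a leaf of $K$.
Every remaining black vertex has degree two, and we regard it as an edge between its two neighbours.
Each component now either has exactly one cycle, or is a tree containing exactly one neighbour of $p$ in $K$.
Orient each tree away from this neighbour.
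In the other components, orient the cycle cyclically and all further edges away from it.
Match every black vertex to its head.
Adding the edges of $K$ at $p$, and in case (a) the edge $h$, gives a set $M$ satisfying (i) and (ii).
As $M$ avoids $Q_0$, its edge at $b\in B_0$ lies on $r(b)$, which yields (iii).
\end{proof}

\begin{lemma}\label{lem:connected}
Let $M\subseteq E(G)$ be such that $p$ and $o$ both have degree one or both have degree two in $G-M$, and all other vertices have degree two in $G-M$.
If the faces not incident with $o$ can be assigned distinct edges of $M$ on their boundaries, then $G-M$ is connected.
\end{lemma}
\begin{proof}
Otherwise some component of $G-M$ is a cycle $Z$ that avoids $o$.
Let $\Delta$ be the open disc bounded by $Z$ that does not contain $o$.
All vertices in $\Delta$ lie on cycles of $G-M$ inside $\Delta$.
So if $\Delta$ contains $n$ vertices and $m$ edges of $M$, then it contains $n+m$ edges of $G$, and hence $m+1$ faces by Euler's formula.
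These faces are assigned distinct edges of $M$ in $\Delta$, which is impossible.
\end{proof}

It remains to construct frames that have a pair.
We do this once for each of our theorems.

\begin{lemma}\label{lem:bracepath}
Every cubic, planar brace has the $\LL$-property.
\end{lemma}
\begin{proof}
Let $p$ be black, let $o$ be white, and let $e$ and $h$ be the forbidden edges at $p$ and $o$ respectively.
No Hamiltonian path from $p$ to $o$ uses an edge $po$, so we may assume that $h$ is not incident with $p$.

In the incidence graph, double the three edges at $p$, and add $o$ as a new vertex joined by two edges to each face in $\Phi(h)$.
We seek a spanning subgraph $F$ in which $p$ and $o$ have degree three and all other vertices have degree two.
The two degree sums agree, as $|\Phi|=|B|+2$.
If $j=|S\cap\Phi(p)|$, the term of $p$ in Theorem~\ref{thm:ore} is $(2j-3)_+=(j-1)_++[j=3]$.
So the condition there reads
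\[
\sigma(S)\ge[\Phi(p)\subseteq S]+\bigl(2|S\cap\Phi(h)|-1\bigr)_+ .
\]
The right side is at most $|S|$ if $|S|\le1$, and it is always at most four.
It equals four only if $\Phi(p)\subseteq S$, and then $|S|\ge3$ and $S\ne\Phi(w)$ for all white $w$.
Hence $F$ exists by Lemma~\ref{lem:density}.

Write $\Phi(h)=\{x,y\}$, where $F$ has two edges from $o$ to $x$ and one from $o$ to $y$.
After deleting $x$, what is left of $F$ consists of a path of even length from $o$ via $y$ to $p$, a cycle through $p$ (possibly of length two), and further disjoint cycles.
Colour the edges of each of these alternately red and blue, with $oy$ blue.
Then $p$ has two red edges, leading to distinct faces $a_1,a_2$, and one blue edge, leading to a face $a_3$.

Choose an edge $d\ne e$ at $p$ that lies on $a_3$, and let $D=\{d\}$.
Take the frame with root $x$ whose further legs are $a_1p$ and $a_2p$ in red and $yo$ in blue.
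It is of kind (a).
If we replace the blue edge $pa_3$ by $da_3$ and add the red leg of $d$, the two colour classes form a pair.
Let $M$ be given by Lemma~\ref{lem:frame}.
By Observation~\ref{obs:match}, we can assign the two edges of $M$ at $p$ to $a_1$ and $a_2$.
Lemma~\ref{lem:connected} now shows that $G-M$ is a Hamiltonian path from $p$ to $o$, and we have $e,h\in M$.
\end{proof}

\begin{lemma}\label{lem:bracecycle}
Every cubic, planar brace has the $H^{+-}$-property.
\end{lemma}
\begin{proof}
We want a Hamiltonian cycle that contains $h$ and avoids $f$.
One that avoids $f$ contains all edges adjacent to $f$, so it suffices to consider disjoint $h$ and $f$.
Let $o$ and $p$ be their respective black ends, and write $\Phi(h)=\{x,y\}$ and $\Phi(o)=\{x,y,z\}$.

In the incidence graph, delete $o$ and double the two edges from $p$ to $\Phi(f)$.
We seek a spanning subgraph $F$ with degree three at $p$, zero at $x$ and $y$, one at $z$, and two elsewhere.
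Both degree sums are $2|B|-1$.
The term of $p$ in Theorem~\ref{thm:ore} is $(|S\cap\Phi(p)|-1)_++[\Phi(f)\subseteq S]$, and the condition becomes
\[
\sigma(S)\ge[\Phi(f)\subseteq S]+|S\cap\Phi(h)|+[S\cap\Phi(o)\ne\emptyset] .
\]
The right side is at most $2|S|$ if $|S|\le1$, and it is always at most four.
It equals four only if $\Phi(f)\cup\Phi(h)\subseteq S$.
In that case $|S|\ge3$ and $S\ne\Phi(w)$ for all white $w$, because $f$ and $h$ are disjoint.
Hence $F$ exists by Lemma~\ref{lem:density}.

The edges of $F$ form a path of odd length from $z$ to $p$, a cycle through $p$, and further disjoint cycles.
Colour each of these alternately, so that the path begins and ends in blue.
At least one edge of the cycle through $p$ joins $p$ to a face $a_1\in\Phi(f)$, and we make this edge red.
The two blue edges at $p$ lead to distinct faces $a_2,a_3$.

Let $D$ consist of the two edges at $p$ other than $f$.
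By Observation~\ref{obs:match}, we can name them $d_2,d_3$ so that $d_j$ lies on $a_j$.
Take the frame with roots $x,y$ and further red legs $a_1p$ and $zo$.
It is of kind (b).
Replacing the blue edges $pa_2,pa_3$ by $d_2a_2,d_3a_3$ and adding the red legs of $d_2$, $d_3$, and $z$ gives a pair.
The set $M$ from Lemma~\ref{lem:frame} is a perfect matching with $f\in M$ and $h\notin M$.
Assign $f$ to $a_1$, and assign the edge of $M$ at $o$ to $z$.
By Lemma~\ref{lem:connected}, $G-M$ is a Hamiltonian cycle.
\end{proof}

\begin{lemma}\label{lem:braceapex}
Theorem~\ref{thm:apex} holds for braces.
\end{lemma}
\begin{proof}
Let the path consist of $g=po$ and an edge $d$ at $p$, where we may assume that $p$ is black.
Let $G$ be the plane graph obtained by deleting $g$, and fix $x\in\Phi(o)$.
In the incidence graph, double both edges at $p$, and ask for degree zero at $x$ and two elsewhere.
The degree sums agree, as now $|\Phi|=|B|+1$.
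The condition of Theorem~\ref{thm:ore} is $\sigma(S)\ge2[x\in S]$, which holds by Lemma~\ref{lem:density}.

Colour the resulting cycles alternately, and let $pa_1$ be red and $pa_2$ blue.
Note that both edges of $G$ at $p$ lie on both faces at $p$.
The frame with $D=\{d\}$, root $x$, and further red leg $a_1p$ is of kind (c).
We obtain a pair by replacing the blue edge $pa_2$ by $da_2$ and adding the red leg of $d$.
Take $M$ from Lemma~\ref{lem:frame} and assign its edge at $p$ to $a_1$.
By Lemma~\ref{lem:connected}, $G-M$ is a Hamiltonian path from $p$ to $o$ that starts with $d$.
Adding $g$ completes the cycle.
\end{proof}

\section{Laceability in cubic, bipartite, Pfaffian graphs}\label{sec:pfaffian}

We first show that the $\LL$-property survives the operations from Section~\ref{sec:prelim}.
Recall that in cubic graphs it implies $P_4$-Hamiltonicity, and hence that any single edge is avoided by some Hamiltonian cycle.

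\begin{lemma}\label{lem:cutglue}
Let $G$ be a cubic, 3-connected, bipartite graph with a non-trivial tight cut $\partial(X)$.
If both contractions have the $\LL$-property, then so does $G$.
\end{lemma}
\begin{proof}
We may assume that the cut edges have their black ends in $X$.
Let $c_1$ be the white contraction vertex of $G_1=G/\overline X$ and $c_2$ the black contraction vertex of $G_2=G/X$.
Let $p$ be black and $w$ white, with forbidden edges $e$ and $f$ respectively.

Suppose that $p$ and $w$ lie on the same side, say in $X$.
Take a Hamiltonian path of $G_1$ from $p$ to $w$ avoiding $e$ and $f$.
It uses two cut edges, and we combine it with a Hamiltonian cycle of $G_2$ that avoids the third.

Suppose that $p\in X$ and $w\in\overline X$.
As any one edge at $c_1$ can be forbidden, at least two cut edges occur as the last edge of a Hamiltonian path of $G_1-e$ from $p$ to $c_1$.
The same holds for Hamiltonian paths of $G_2-f$ from $w$ to $c_2$.
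Some cut edge occurs on both sides, and we join the two paths along it.

Finally, suppose that $w\in X$ and $p\in\overline X$, so that $e,f\notin\partial(X)$.
Call a cut edge \emph{available} for $X$ if $G[X]-f$ has a spanning subgraph consisting of two disjoint paths, one from $w$ to this edge and one between the other two cut edges.
Given $d\in\partial(X)$, take a Hamiltonian path of $G_1$ from $w$ to the end of $d$ in $X$ that avoids $f$ and $d$.
Deleting $c_1$ from it shows that an edge other than $d$ is available.
So at least two edges are available for $X$, and by symmetry the same holds for $\overline X$ with respect to $p$ and $e$.
Choose different available edges for the two sides.
The four paths and the three cut edges then form the required Hamiltonian path.
\end{proof}

\begin{lemma}\label{lem:sumglue}
Let $G$ be a cubic trisum of cubic, Pfaffian braces $G_1,G_2,G_3$.
If $G_1,G_2,G_3$ have the $\LL$-property, then so does $G$.
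\end{lemma}
\begin{proof}
Let $C=u_0u_1u_2u_3$ be the common cycle, with indices modulo four and with $u_0,u_2$ black.
Put $G_i'=G_i-E(C)$ and $V_i=V(G_i)\setminus V(C)$.

We first claim that $G_i'$ can \emph{realise} any non-empty matching $N$ of $C$.
By this we mean that $G_i'$ contains disjoint paths, one between the ends of each edge of $N$, whose interiors partition $V_i$.
If $|N|=1$, use a Hamiltonian cycle of $G_i$ through the other three edges of $C$.
If $N=\{u_0u_1,u_2u_3\}$, say, take a Hamiltonian cycle through $u_1u_2$ and the two edges of $G_i'$ adjacent to it.
It also contains $u_3u_0$, and deleting these two edges of $C$ leaves two paths.
They realise $N$ unless they join $u_0$ to $u_2$ and $u_1$ to $u_3$.
In that case both have even length, and they form a Hamiltonian cycle with either perfect matching of $C$.
In a Pfaffian orientation both of these cycles have an odd number of forward edges.
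Reversing a path of even length does not change the parity of its number of forward edges, so adding the two parities shows that $C$ has an even number of forward edges.
But $C$ is conformal, as $G_i$ is a brace.
This contradiction proves the claim.

Let $p$ be black and $w$ white, with forbidden edges $e$ and $f$ respectively.
Up to symmetry there are four cases.

\emph{Case 1: $p,w\in V_1$.}
Take a Hamiltonian path of $G_1$ from $p$ to $w$ avoiding $e$ and $f$.
Its edges in $C$ cover $V(C)$, so there are two or three of them.
Split them into two non-empty matchings and replace these by realisations in $G_2'$ and $G_3'$.

\emph{Case 2: $p=u_0$ and $w\in V_1$.}
Take a Hamiltonian path of $G_1$ from $p$ to $w$ that avoids $f$ and the edge of $G_1'$ at $p$, and proceed as in Case~1.
The matching that covers $p$ can be realised in either of $G_2'$ and $G_3'$, and we choose one that does not contain $e$.

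\emph{Case 3: $p=u_0$ and $w=u_1$.}
Realise $u_0u_3$, $u_3u_2$, and $u_2u_1$ in three different summands, the first not containing $e$ and the last not containing $f$.

\emph{Case 4: $p\in V_1$ and $w\in V_2$.}
We consider two sorts of subgraphs of $G_1'-e$.
For even $j$, a \emph{$j$-path} is a path from $p$ to $u_j$ with vertex set $V_1\cup\{u_j\}$.
For odd $m$ and $j\ne m$, a \emph{cover of type $(m,j)$} consists of two disjoint paths whose vertex sets partition $V(G_1)\setminus\{u_m\}$, one from $p$ to $u_j$ and one between the two remaining vertices of $C$.

For each $k\in\{0,2\}$ there is a cover of some type $(m,j)$ with $j\ne k$.
To see this, let $v$ be the neighbour of $u_k$ in $V_1$, and take a Hamiltonian path of $G_1$ from $p$ to $v$ avoiding $e$ and $vu_k$.
It contains both edges of $C$ at $u_k$ and exactly one at $u_{k+2}$, say $u_mu_{k+2}$.
Deleting these three edges and $u_m$, and adding $vu_k$, gives the cover.

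Next, if all covers have the same type, then both a $0$-path and a $2$-path exist.
By the previous paragraph the type is $(1,3)$ or $(3,1)$, and by symmetry we assume the former.
Take a Hamiltonian path $P$ of $G_1$ from $p$ to $u_3$ avoiding $e$ and $u_0u_3$.
If its last edge is not in $C$, then $P$ contains $u_0u_1u_2$, and $P-u_1$ is a cover of type $(1,0)$ or $(1,2)$.
So the last edge is $u_2u_3$, and $P$ contains $u_0u_1$.
If $P$ avoided $u_1u_2$, then deleting $u_3$ and the edge $u_0u_1$ would give a cover with $m=3$.
Hence $P$ ends with $u_0u_1u_2u_3$ and contains a $0$-path.
Forbidding $u_2u_3$ instead gives a $2$-path.

The same definitions and statements apply to $w$ in $G_2'-f$, with even and odd exchanged.
Suppose that all covers in $G_1'$ have the same type.
Take a cover in $G_2'$, of type $(m',j')$ say, and an $m'$-path in $G_1'$.
Adding a perfect matching of $C$ that does not pair $u_{m'}$ with $u_{j'}$ joins these three paths into one.
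We realise this matching in $G_3'$ and are done.
By symmetry, we may now assume that each of $G_1'$ and $G_2'$ has covers of at least two types.

Given covers of type $(m,j)$ in $G_1'$ and $(m',j')$ in $G_2'$, add a realisation of the edge $u_mu_{m'}$ in $G_3'$.
The result is a Hamiltonian path from $p$ to $w$, unless the path starting at $p$ is linked directly to the path starting at $w$.
This happens exactly if $j=j'$ or $(j,j')=(m',m)$, and we then say that the two types \emph{conflict}.
The conflicts are as follows.
\[
\begin{array}{c|cccccc}
(m,j)&(1,0)&(1,2)&(1,3)&(3,0)&(3,2)&(3,1)\\\hline
(m',j')&(0,1)&(0,2)&(0,3)&(0,3)&(0,2)&(0,1)\\
&(2,0)&(2,1)&(2,3)&(2,0)&(2,3)&(2,1)
\end{array}
\]
No two columns have the same two entries.
So among two types on each side there is a combination without conflict, which completes the proof.
\end{proof}

\begin{lemma}\label{lem:heawood}
The Heawood graph has the $\LL$-property.
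\end{lemma}
\begin{proof}
The Heawood graph is Hamiltonian and its automorphism group is transitive on paths of length three.
It is thus $P_4$-Hamiltonian, which settles the case of adjacent ends.

For non-adjacent ends, view it as the point-line incidence graph of the Fano plane, so that $p$ is a point and $w$ is a line not through $p$.
The collineation group is transitive on such pairs.
In the standard labelling by $\mathbb Z_{14}$, each $j$ is adjacent to $j\pm1$ and each even $j$ to $j+5$, and $4,3,2,1,0,5,6,\dots,13$ is a Hamiltonian path with non-adjacent ends.
So there is a Hamiltonian path from $p$ to $w$.
Some collineation of order three fixes $p$ and $w$ and cyclically permutes the points on $w$, and therefore also the lines through $p$.
Of the three images of our path under its powers, one uses the forbidden edge at $p$ and one uses the forbidden edge at $w$.
At least one uses neither.
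\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on the number of vertices.
If the graph is not a brace, we apply Lemmas~\ref{lem:tight} and~\ref{lem:cutglue}.
Otherwise, the three outcomes of Theorem~\ref{thm:trisum} are covered by Lemmas~\ref{lem:bracepath}, \ref{lem:heawood}, and~\ref{lem:sumglue}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plusminus}]
The first statement follows by induction from Lemmas~\ref{lem:tight}, \ref{lem:gsw}, and~\ref{lem:bracecycle}.

For the second, let $G_1$ be the prism with cycles $a_1\dots a_6$ and $b_1\dots b_6$ and rungs $a_jb_j$.
Let $C=u_0u_1u_2u_3$ be its cycle $a_1b_1b_2a_2$, and let $G$ be the cubic trisum at $C$ of $G_1$ and two cubes $G_2,G_3$.
It has 20 vertices.
We use the notation from the proof of Lemma~\ref{lem:sumglue}.

Every cut of $G$ with at most three edges is trivial.
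Indeed, if it does not split $V(C)$, then it is a disjoint union of cuts of the braces $G_i$, and so it cuts off a single vertex.
If it does split $V(C)$, then it consists of one bridge from each $G_i'$, and so it cuts off a single vertex of $C$.
Hence $G$ is a brace, and it is Pfaffian by Theorem~\ref{thm:trisum}.

Let $v_j$ be the neighbour of $u_j$ in $V_2$, and let $H$ be a Hamiltonian cycle of $G$ avoiding $v_0v_1$.
We show that $H$ also avoids $a_4b_4$.
The vertices of $C$ cut $H$ into four paths, and each $G_i'$ contains one or two of them.
The ends of each path are adjacent on $C$.
For a single path this holds because $V_i$ has equally many vertices of both colours, and for two paths because $C$ bounds a face of $G_i$.
So one summand realises a perfect matching of $C$, and the other two each realise one of the remaining edges.

Since $H$ contains $u_0v_0v_3$ and $u_1v_1v_2$, the matching realised in $G_2'$ is $\{u_0u_1\}$ or $\{u_0u_3,u_1u_2\}$.
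The one realised in $G_1'$ is therefore $\{u_0u_1\}$, $\{u_2u_3\}$, or $\{u_0u_3,u_1u_2\}$.
In the first two cases, $H$ meets the ladder $G[V_1]$ in its unique Hamiltonian cycle with an end rung removed.
In the last case, it meets the ladder in two disjoint paths from $\{a_3,b_3\}$ to $\{a_6,b_6\}$, and these use no rung.
In no case does $H$ contain $a_4b_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apex}]
We use induction on the number of vertices.
By Lemma~\ref{lem:braceapex}, we may assume that $G$ has a non-trivial tight cut $\partial(X)$, with the middle vertex of the given path in $X$.
The contractions $G_1=G/\overline X$ and $G_2=G/X$ are 3-connected, so $G[X]$ and $G[\overline X]$ are 2-connected and remain connected when $g$ is deleted.
Hence $G_1-g$ and $G_2-g$ are minors of $G-g$ and thus planar.

By induction, the given path lies in a Hamiltonian cycle of $G_1$, which uses two cut edges.
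We need a Hamiltonian cycle of $G_2$ through the same two edges.
If $g\in\partial(X)$, then $g$ is one of them and the cycle exists by induction.
Otherwise $G_2$ is planar and the cycle exists by Theorem~\ref{thm:main}.
The two cycles combine to a Hamiltonian cycle of $G$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The most obvious strengthenings of our results are false.
In Theorem~\ref{thm:main} we cannot forbid two edges at one end, since the third edge may join the two ends.
In Theorem~\ref{thm:plusminus} we cannot ask to avoid two disjoint edges, since no Hamiltonian cycle of the cube avoids two antipodal edges.
The proof of Theorem~\ref{thm:cylinder} reflects this limit.
With three legs on each boundary circle, two paths may return to the circle on which they start, and the resulting phases $i$ and $-i$ can cancel.

Theorem~\ref{thm:plusminus} does imply that any two edges of a graph in $\Barn$ lie on a common Hamiltonian cycle, because we can force an edge by avoiding an adjacent one.
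Simmons \cite{Simmons} conjectured that for cubic, 3-connected, bipartite graphs this property is equivalent to laceability.
Both properties are now established for $\Barn$.
By Theorem~\ref{thm:main}, the Pfaffian case of the conjecture is the following question.

\begin{question}
Do any two edges of a cubic, 3-connected, Pfaffian, bipartite graph lie on a common Hamiltonian cycle?
\end{question}

By Theorem~\ref{thm:plusminus}, different edges of a graph in $\Barn$ lie on different sets of Hamiltonian cycles.
A member of $\Barn$ with $n$ vertices therefore has at least $\log_2(3n/2)$ Hamiltonian cycles.
Prisms have only linearly many.

\begin{question}
Does every graph in $\Barn$ with $n$ vertices have $\Omega(n)$ Hamiltonian cycles?
\end{question}

Finally, it is natural to try deleting a vertex rather than an edge in Theorem~\ref{thm:apex}.
This creates three vertices of degree two, whereas our method has room for only two holes.

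\begin{question}
Is every cubic, 3-connected, bipartite graph that can be made planar by deleting one vertex Hamiltonian?
\end{question}

\end{document}
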